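\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\noindent{\Large\bf Can a CP Phase Hide}\hfill December 2026\\
{\Large\bf from Neutrino Oscillations?}\\[4mm]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract:} For three neutrinos of different mass, a nontrivial phase in the mixing matrix always produces CP- and T-violating asymmetries. We determine what becomes of this statement for $N$ neutrinos, $N-3$ of them sterile. In vacuum it fails for $N=4$, where we find all exceptions. If all differences of mass squares are distinct, it holds up to $N=5$ and fails for $N=6$. In uniform matter with a neutron to electron ratio $0<r<2$, $r\ne1$, it holds for every $N$ and without any condition on the masses. Provided that $\nu_\mu$ converts into another active flavour at all, CP is conserved if and only if the T asymmetries of $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\tau$ vanish as functions of energy at four baselines below a quarter of the refraction length. Examples show that one channel is not enough and that $r=0$ and $r=1$ must be excluded.}\\[4mm]

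The indications of leptonic CP violation in accelerator beams \cite{T2K} have made CP- and T-odd effects a main goal of long-baseline experiments. For three families, such a search cannot miss a phase in principle. The effects go back to Cabibbo \cite{CAB}, and the vacuum asymmetries given by Schubert \cite{SCH} are present whenever the masses are different and the mixing matrix has a nontrivial phase. The identity of Naumov, Harrison, and Scott \cite{NHS} carries this over to uniform matter.\\

With sterile neutrinos, only the opposite implication is established in general: a real mass matrix gives no T asymmetry in uniform or symmetric matter \cite{AHLO,SS}. For four neutrinos there are explicit asymmetries and sum rules \cite{FOUR}, and a complete set of CP-odd invariants of the mass matrix \cite{LU}. These results show that a generic phase is visible. They do not say whether every phase is, since an asymmetry is a sum of many terms which may vanish or cancel. To our knowledge this question has remained open, and we answer it here.\\

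We consider $N\ge3$ light neutrinos $\nu_e,\nu_\mu,\nu_\tau,\nu_{s1},\dots$ with a unitary mixing matrix $U$ and put $M=U\,{\rm diag}(m_j^2)\,U^\dagger$. Majorana phases drop out of $M$. A common shift of the $m_j^2$ changes no probability, so $M$ may be any Hermitian matrix. In neutral matter with constant electron and neutron densities $n_e$ and $n_n$, we have \cite{WOL}
$$P(i\to f)=P_{fi}=|\phi(t)|^2,\qquad \phi(t)=(\re^{-\ri tH})_{fi},\qquad H=M+\rho\,Q,$$
with $t=L/2E$, $\rho=2EV$, $V=\sqrt2\,G_Fn_e$, $r=n_n/n_e$, and
$$Q={\rm diag}(a,b,b,0,\dots,0),\qquad a=1-r/2,\qquad b=-r/2\ .$$
The T asymmetry for $f\ne i$ is
$$\Delta_{fi}=P_{fi}-P_{if}=|\phi(t)|^2-|\phi(-t)|^2\ .$$
It is also the CP asymmetry if the medium is conjugated together with the beam, since this replaces $H$ by $H^*=H^{\rm T}$.\\

Eigenvectors of $M$ without active components never take part in oscillations, and we discard them. The vectors $M^k\nu_i$ with $k\ge0$ and $i=e,\mu,\tau$ then span the whole space. We say that $M$ conserves CP if it can be made real by rephasing the active flavours and by a unitary transformation of the sterile ones. All $\Delta_{fi}$ between active flavours vanish in that case.

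CP conservation holds exactly if the active $3\times3$ blocks of all powers $M^k$ are real after one common rephasing. Indeed, the vectors $M^k\nu_i$ then have real scalar products, and orthonormalizing them, starting with the three $\nu_i$, gives a basis in which $M$ is real. The converse is obvious.

These blocks are the expansion coefficients of $G(z)$, the active block of $(z-M)^{-1}$. With $A$ and $S$ denoting active and sterile indices, its inverse is
$$F(z)=z-M_{AA}-M_{AS}\,(z-M_{SS})^{-1}M_{SA}\ .$$
Hence $M$ conserves CP exactly if a constant rephasing makes $F(z)$ real for real $z$. In matter, block inversion gives
\begin{equation}
[(z-H)^{-1}]_{AA}=[F(z)-\rho\,Q_A]^{-1},\qquad Q_A={\rm diag}(a,b,b)\ .\label{res}
\end{equation}

We write $\phi=\sum_jc_j\,\re^{-\ri\lambda_jt}$, where the $\lambda_j$ are the different eigenvalues of $H$. Then
\begin{equation}
\Delta_{fi}=2\ri\sum_{j,k}\im(c_jc_k^*)\,\re^{-\ri(\lambda_j-\lambda_k)t}
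=4\sum_{j<k}\im(c_jc_k^*)\,\sin(\lambda_j-\lambda_k)t\ .\label{sum}
\end{equation}
We call the channel {\it flat} if all $c_jc_k^*$ are real, so that its unitarity polygon lies on a line. A flat channel has no asymmetry.

We are free to multiply $\phi$ by a constant phase. After doing so, we split $\phi=g+\ri h$, where $g$ and $h$ are the exponential sums with coefficients ${\rm Re}\,c_j$ and $\im c_j$. Since $g(-t)=g(t)^*$ and $h(-t)=h(t)^*$, we get
\begin{equation}
\Delta_{fi}=4\im(g\,h^*),\qquad g(0)=h(0)=0\ .\label{gh}
\end{equation}
We shall also use that an exponential sum of constant modulus has at most one term, because the highest frequency in its squared modulus cannot cancel.\\

We begin in vacuum, with different masses and with all differences $m_k^2-m_j^2>0$ distinct. By (\ref{sum}), $\Delta_{fi}$ vanishes identically only if all quartets $U_{fj}U_{ij}^*U_{fk}^*U_{ik}$ \cite{JAR} are real. Consider therefore a matrix with orthonormal rows and $N$ columns which has only real quartets but cannot be made real by rephasing.

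Connect a row with a column whenever their common element is not zero. To each closed loop belongs the product of its elements, every second one conjugated. Some loop product is not real, since otherwise making the elements on a spanning forest real would make all elements real. Take a shortest such loop. It has $k\ge3$ rows and $k$ columns. Each of its columns is connected to only two of its rows, because a further connection would cut it into two shorter loops, one of them not real.

Two neighbouring rows of the loop are orthogonal, so they share a second column, which lies outside the loop. Their quartet is real, so exchanging the two columns gives another shortest loop which is not real. The second column is therefore also connected to only these two of the $k$ rows. We have found $2k$ different columns, and $N\ge6$. Applied to the three active rows of $U$, this shows:

{\it For $N\le5$ and distinct differences of mass squares, CP violation always produces a vacuum asymmetry between active flavours.}\\

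The bound is attained. With $0<y<1$, $x=1-y$, $w=\sqrt{xy}$, and $\zeta=\re^{\ri\delta}$, the matrix
\begin{equation}
U=\begin{pmatrix}
x&w&0&0&\zeta y&-\zeta w\\
y&-w&x&w&0&0\\
0&0&y&-w&x&w\\
w&y&0&0&-\zeta w&\zeta x\\
-w&x&w&y&0&0\\
0&0&-w&x&w&y
\end{pmatrix}\label{six}
\end{equation}
is unitary, and $\zeta$ cancels in every nonzero quartet. All vacuum asymmetries vanish for all masses, even those with sterile flavours. Nevertheless, CP is violated whenever the invariant
$$I=\im(M_{\mu e}M_{e\tau}M_{\tau\mu})=x^3y^3\,(m_1^2-m_2^2)(m_3^2-m_4^2)(m_5^2-m_6^2)\,\sin\delta$$
is not zero. The question whether real quartets imply a real matrix was studied by Bering \cite{BER}, who proposed a $4\times4$ counterexample from an infinitesimal expansion. The loop argument shows that no exactly unitary counterexample exists below $N=6$.\\

If differences of mass squares coincide, a phase can hide already for $N=4$. Let $m_1^2<\dots<m_4^2$, shifted such that $m_2^2+m_3^2=0$. Suppose that CP is violated and that the three active asymmetries vanish. Unitarity gives $\sum_f\Delta_{fi}=0$, so all six vanish. By the loop argument, at least one channel is not flat.

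In such a channel we make the lowest nonzero coefficient $c_j$ real. The highest one is then real too, since the largest frequency occurs only once in (\ref{sum}). Because of $h\not\equiv0$ and $h(0)=0$, all four $c_j$ are nonzero and $h$ is a real multiple of $\ri\sin m_3^2t$. By (\ref{gh}), $g$ is imaginary as well. Hence $\phi$ is odd in $t$, which means
$$m_4^2=-m_1^2,\qquad c_4=-c_1,\qquad c_3=-c_2\ .$$

The quantity $\im(c_1c_2^*)$ is thus nonzero exactly in the channels which are not flat. Its sum over $f$ vanishes for each $i$, so these channels contain a closed chain of flavours. The chain cannot be a triangle: $c_1+c_4=0$ would give three orthogonal nonzero vectors $(U_{i1},U_{i4})$ in two dimensions. It is therefore a quadrangle, and the flavours form two pairs with odd amplitudes between them. In particular, $M^2$ does not connect the two pairs.

Conversely, if $M^2$ does not connect two pairs of flavours, the four amplitudes between them are odd and have no asymmetry. The other two asymmetries vanish by unitarity. We obtain:

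{\it For $N=4$ and different masses, a CP-violating $M$ has no vacuum asymmetry exactly if, after a shift, $m_1^2+m_4^2=m_2^2+m_3^2=0$ and $M^2$ consists of two $2\times2$ flavour blocks.}

An example is $M=\left(\begin{smallmatrix}0&B\\B^\dagger&0\end{smallmatrix}\right)$ with $B=\left(\begin{smallmatrix}1&1\\1&\ri\end{smallmatrix}\right)$. This bipartite mechanism is known from quantum walks \cite{ZIM}. Ref.\ \cite{TB} gives it as the only alternative to a real Hamiltonian, but (\ref{six}) with $I\ne0$ belongs to neither class.\\

Matter changes the picture. From now on $0<r<2$, so that $0<a<1$ and $-1<b<0$. With $H_k=(H^k)_{fi}$, the expansion at small distances is
$$\Delta_{fi}=2\im(H_1^*H_2)\,t^3+\im(2H_2^*H_3-H_1^*H_4)\,\frac{t^5}{6}+O(t^7)\ .$$
Take (\ref{six}) and $fi=e\mu$, and abbreviate $s_{jk}=m_j^2+m_k^2$. Then $H_1$ is real, and
$$H_2=H_1[s_{12}+(a+b)\rho],\quad \im(H_1H_3)=b\rho I,\quad
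\im(H_1H_4)=b\rho I\,[s_{34}+s_{56}+(a+2b)\rho]\ .$$
The hidden phase now appears:
$$\Delta_{e\mu}=\frac{b\rho I}{6}\,(2s_{12}-s_{34}-s_{56}+a\rho)\,\Big(\frac{L}{2E}\Big)^5+O(L^7)\ .$$

The effect need not be small. Fix $\rho>0$, $\zeta=\ri$, and nonzero $m_2^2,m_4^2,m_6^2$. Put $m_1^2=-a\rho+yd_1$ and $m_{3,5}^2=-b\rho+yd_{3,5}$. Then $G$ is analytic in $z$ and $y$ near zero, where it equals $(\rho Q_A)^{-1}$. Inverting it to first order gives
$$F(y\xi)-\rho Q_A=y\,(\xi-K)+O(y^2)$$
with a Hermitian matrix $K$ whose off-diagonal elements are
$$K_{e\mu}=b\rho\Big(1+\frac{a\rho}{m_2^2}\Big),\quad
K_{\mu\tau}=b\rho\Big(1+\frac{b\rho}{m_4^2}\Big),\quad
K_{\tau e}=-\ri a\rho\Big(1+\frac{b\rho}{m_6^2}\Big)\ .$$
We choose $m_2^2,m_4^2,m_6^2$ such that these have a common modulus $\gamma>0$, and $d_1,d_3,d_5$ such that the diagonal of $K$ vanishes. Up to rephasing, $K=\pm\ri\gamma(C-C^{-1})$, where $C$ permutes the active flavours cyclically. Thus $\re^{-\ri sK}=C^{\pm1}$ at $s=2\pi/(3\sqrt3\,\gamma)$.

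By (\ref{res}), the active block of $(\xi-H/y)^{-1}$ tends to $(\xi-K)^{-1}$ for $y\to0$ and all non-real $\xi$. The spectral measures then converge weakly, and their Fourier transforms converge pointwise. At $t=s/y$ we get $|\Delta_{e\mu}|\to1$. An asymmetry which is exactly zero in vacuum can therefore come arbitrarily close to its maximum in uniform matter.\\

The appearance of the phase is not a peculiarity of this example. Our main result is the following.

{\it Let $0<r<2$ and $r\ne1$, and take four beams with different values of $\theta=VL$ between $0$ and $\pi/2$. For any $N$ and any masses, $M$ conserves CP if and only if $\Delta_{e\mu}$, $\Delta_{\tau\mu}$, and $\Delta_{e\tau}$ vanish on some energy interval in each beam. The third asymmetry is needed only if $P_{e\mu}$ and $P_{\tau\mu}$ both vanish identically.}

We have to show that vanishing asymmetries imply CP conservation. We first pass from four baselines to all baselines, then show that the channels are flat at high energy, and finally that $F$ is real.\\

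At fixed $\theta$ we have $t=\theta/\rho$, and $\Delta_{fi}$ is analytic in $\rho>0$. If it vanishes on an energy interval, it vanishes for all $\rho>0$. The $\lambda_j$, $c_j$, and $c_j^*$ are algebraic functions of $\rho$, analytic for large $\rho$. The eigenvalues of $H$ lie within $\|M\|$ of those of $\rho Q$. Hence
$$(\lambda_j-\lambda_k)/\rho=\kappa+u(\rho),\qquad \kappa\in\{0,\pm a,\pm b,\pm1\},\qquad u(\infty)=0\ .$$
Collecting the terms of (\ref{sum}) with the same function $u$, we find
$$\Delta_{fi}=\ri\sum_uW_u\,\re^{-\ri\theta u(\rho)},\qquad W_u=\sum_\kappa\beta_{u\kappa}(\rho)\,\re^{-\ri\kappa\theta}\ ,$$
with real algebraic functions $\beta_{u\kappa}$.

Two different $u$ never differ by a constant, so their exponentials are linearly independent over the algebraic functions \cite{AX}. To see this, take a shortest relation, divide by its first term, and differentiate. The new relation is shorter and must be trivial. Some $W\re^v$ is then constant, with $W\ne0$ and $v$ algebraic and $v$ not constant. This is impossible, since on a compact Riemann surface carrying $v$ and $W$, the differential $dv$ has a multiple pole and $dW/W$ has only simple poles.

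Each $W_u$ therefore vanishes at the four values of $\theta$, for all large $\rho$. Since the $\beta_{u\kappa}$ are real, it also vanishes at their negatives. At fixed $\rho$, its real and imaginary parts have eight zeros in $|\theta|<\pi/2$ and are annihilated by
$$\partial\,(\partial^2+a^2)(\partial^2+b^2)(\partial^2+1),\qquad\partial=d/d\theta\ .$$
On this interval $p=\cos\kappa\theta$ is positive, and $\partial^2+\kappa^2=p^{-1}\partial\,p^2\,\partial\,p^{-1}$. The operator thus consists of seven differentiations separated by positive factors. By Rolle's theorem every intermediate function has a zero. Going backwards, each is constant up to a positive factor and hence zero. So $W_u\equiv0$, and $\Delta_{fi}$ vanishes for all $t$ at all large $\rho$.\\

We now fix a large $\rho$; all constants below depend only on $M$ and $r$. We split $\phi=\phi_a+\phi_b+\phi_0$, and likewise $g$ and $h$, according to whether $\lambda_j$ is near $a\rho$, $b\rho$, or $0$. Here $\phi_a$ has at most one term and $\phi_b$ at most two. The coefficients of $\phi_0$ are $O(\rho^{-2})$, because a normalized eigenvector $v$ with bounded eigenvalue obeys $\rho Qv=(\lambda-M)v$ and has active components $O(1/\rho)$.

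For $r\ne1$ the seven values of $\kappa$ are different. The identity $gh^*=hg^*$ from (\ref{gh}) then separates into frequency bands:
\begin{equation}
g_ah_b^*=h_ag_b^*,\qquad g_ah_0^*=h_ag_0^*,\qquad g_bh_0^*=h_bg_0^*,\label{fast}
\end{equation}
\begin{equation}
\im(g_ah_a^*+g_bh_b^*+g_0h_0^*)=0\ .\label{slow}
\end{equation}
There are three cases. If $\phi_a\ne0$, we choose the phase such that $h_a=0$. Then (\ref{fast}) gives $h_b=h_0=0$, and the channel is flat.

If $\phi_a=0$ and $\phi_b\ne0$, we write $\phi_b=c_1\re^{-\ri\lambda_1t}+c_2\re^{-\ri\lambda_2t}$ with $c_1\ne0$ real, and put $\eta=\im c_2$. For $\eta=0$, which includes the case of a single term, (\ref{fast}) gives $h_0=0$ and the channel is flat. Suppose $\eta\ne0$. Then $h_b=\eta\,\re^{-\ri\lambda_2t}$, and (\ref{fast}) gives $g_0=g_b^*h_bh_0/\eta^2$. Eq.\ (\ref{slow}) becomes
$$(1-|h_0|^2/\eta^2)\ c_1\eta\,\sin(\lambda_2-\lambda_1)t=0\ .$$
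So $h_0$ has constant modulus, $h_0=\pm\eta\,\re^{-\ri\lambda_3t}$. With $\sigma=\lambda_2+\lambda_3$ we get $\phi_0(t)=\pm\re^{-\ri\sigma t}\phi_b(-t)$, and
$$\re^{\ri\sigma t/2}\phi=\sum_{j=1}^2c_j\,(\re^{-\ri\omega_jt}\pm\re^{\ri\omega_jt}),\qquad
\omega_j=\lambda_j-\frac\sigma2=\frac{b\rho}{2}+O(1)\ .$$
The upper sign contradicts $\phi(0)=0$, since $c_1+c_2$ has the imaginary part $\eta$. For the lower sign, the derivative at $t=0$ gives
$$|M_{fi}|=2\,|c_1\omega_1+c_2\omega_2|\ \ge\ 2\,|\eta\,\omega_2|\ >\ 0\ .$$
But $-c_1$ and $-c_2$ are also the coefficients of $\phi_0$ and hence $O(\rho^{-2})$. The fixed nonzero number $|M_{fi}|$ would be $O(1/\rho)$, which is false for large $\rho$.

If finally $\phi_a=\phi_b=0$ for arbitrarily large values of $\rho$, each polynomial $(H^k)_{fi}=\sum_jc_j\lambda_j^k$ tends to zero along these values. It then vanishes identically, and $\phi=0$. In all cases the channel is flat for all sufficiently large $\rho$.\\

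It remains to translate this into a property of $F$. With $\ell$ denoting the third active flavour, (\ref{res}) reads
$$\sum_j\frac{c_j}{z-\lambda_j}=\frac{Z_{fi}(z)}{\det(F-\rho Q_A)},\qquad
Z_{fi}=F_{f\ell}F_{\ell i}-F_{fi}\,(F_{\ell\ell}-\rho Q_{\ell\ell})\ .$$
For real $z$ the determinant is real. A flat channel therefore has
\begin{equation}
\im[Z_{fi}(z)\,Z_{fi}(z')^*]=0\label{flat}
\end{equation}
for all real $z,z'$ away from the poles. This is a polynomial identity in $\rho$. Since $Q_{\ell\ell}\ne0$, its quadratic term shows that $F_{fi}$ has a constant phase modulo $\pi$. By rephasing $\nu_e$ and $\nu_\tau$, we make $F_{e\mu}$ and $F_{\tau\mu}$ real.

Suppose that neither vanishes identically. Then $Z_{e\mu}=F_{e\mu}(b\rho+R)$ and $Z_{\tau\mu}=F_{\tau\mu}(a\rho+\tilde R)$, with
$$R=F_{e\tau}F_{\tau\mu}/F_{e\mu}-F_{\tau\tau},\qquad \tilde R=F_{\tau e}F_{e\mu}/F_{\tau\mu}-F_{ee}\ .$$
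The linear term of (\ref{flat}) says that $\im R$ is constant. If this constant is not zero, the term without $\rho$ says that ${\rm Re}\,R$ is constant as well. The same holds for $\tilde R$. If $F_{e\tau}$ were not real, both $R$ and $\tilde R$ would thus be constant. This contradicts
$$(R+F_{\tau\tau})(\tilde R+F_{ee})=|F_{e\tau}|^2,$$
whose left side would grow like $z^2$ while the right side stays bounded. Hence $F$ is real.

If $F_{e\mu}\equiv0$ but $F_{\tau\mu}\not\equiv0$, we have $Z_{e\mu}=F_{e\tau}F_{\tau\mu}$. So $F_{e\tau}$ has a constant phase, which we absorb in $\nu_e$. The case with $e$ and $\tau$ exchanged is the same. If both vanish, then $P_{e\mu}\equiv P_{\tau\mu}\equiv0$. Only here do we use $\Delta_{e\tau}$, which gives $F_{e\tau}$ a constant and removable phase. This completes the proof.\\

One channel would not be enough. In the order $e,\mu,\tau,s$, the matrix
$$M=\begin{pmatrix}0&0&\ri&1\\0&0&-\ri&1\\-\ri&\ri&0&1\\1&1&1&0\end{pmatrix}$$
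violates CP, since $M_{e\tau}M_{\tau s}M_{se}=\ri$. It has $(H^k)_{e\mu}=0$ for $k\le2$ and $(H^3)_{e\mu}=2\ri-b\rho$. By the Cayley--Hamilton theorem, all $(H^k)_{e\mu}$ are real multiples of this number. The transition $\nu_\mu\to\nu_e$ takes place, but it is flat at every energy and density. Exchanging $e$ and $\tau$ gives the same for $\nu_\mu\to\nu_\tau$.\\

The exclusion of $r=1$ is necessary as well. Let $\nu_\tau$ be unmixed and take, in the order $e,s1,\mu,s2$,
$$H=\begin{pmatrix}X&Y\\Y^*&-X^*\end{pmatrix},\qquad
X=\begin{pmatrix}\rho/2&1\\1&1\end{pmatrix},\qquad
Y=\begin{pmatrix}\ri&1\\1&0\end{pmatrix}.$$
This contains the correct potential for $a=-b=1/2$. CP is violated, since $M_{e\mu}=\ri$ and $(M^3)_{e\mu}=2+5\ri$ cannot both be made real. The block matrices $\left(\begin{smallmatrix}p&q\\-q^*&p^*\end{smallmatrix}\right)$ form a real algebra which contains $-\ri tH$ and hence $\re^{-\ri tH}$. So $P_{e\mu}=P_{\mu e}$ for all $L$ and $E$, and there is no active asymmetry. The same $M$ with $e$ and $\tau$ exchanged is a counterexample for $r=0$, where only the unmixed $\nu_e$ feels the medium.

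However, {\it the main result holds also for $r=1$ unless four different mass eigenstates obey $m_j^2+m_k^2=m_l^2+m_n^2$.} For $r=1$ the last two equations of (\ref{fast}) merge into one, which matters only if $\phi_a\ne0$. With $h_a=0$ we then get $h_b=0$ and $g_ah_0^*=h_0g_b^*$. If $h_0\ne0$, then $|g_b|=|g_a|$, so $g_b$ is a single term. Calling the frequencies of $g_a$ and $g_b$ $\lambda_a$ and $\lambda_b$, we have
$$h_0(t)=\pm\re^{-\ri(\lambda_a+\lambda_b)t}\,h_0(-t)\ .$$
Since $h_0(0)=0$, there are at least two frequencies in $h_0$, and the lowest and highest add up to $\lambda_a+\lambda_b$. Now count the eigenvalues with multiplicity. The product of $\lambda_j+\lambda_k-\lambda_l-\lambda_n$ over all choices of four different indices is symmetric in them, and hence a polynomial in $\rho$. If it is nonzero at $\rho=0$, it is nonzero at all large $\rho$. Then $h_0=0$, and the proof proceeds as before.\\

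We do not know whether four baselines are ever needed. One baseline of any length is enough if $\det(z-M-\rho Q)$ is an irreducible polynomial in $z$ and $\rho$. In that case the Galois group permutes the $\lambda_j$ transitively. Averaging a relation $\lambda_j-\lambda_k-\lambda_l+\lambda_n=(\kappa-\kappa')\rho$ over this group gives $\kappa=\kappa'$. Each $W_u$ then has a single term, and it vanishes for all $\theta$ if it vanishes for one.\\

In the Earth's crust, $\theta<\pi/2$ means $L$ below about 2900 km, which covers all present accelerator baselines. The four beams may have different densities as long as $r$ is the same. A reversed beam is not required in principle either, since $\Delta_{fi}$ is twice the $L$-odd part of $P_{fi}$ at fixed energy, the observable proposed by Schwetz and Segarra \cite{SS}. As $\nu_\mu\to\nu_e$ is observed, our result and analyticity imply that a CP-violating $M$ cannot be imitated. For $0<r<2$ and $r\ne1$, no CP-conserving model with any number of sterile neutrinos reproduces both $P_{e\mu}$ and $P_{\tau\mu}$ on an open region of $L$ and $E$.

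These are exact statements about the presence of an asymmetry, and they give no lower limit on its size. The examples are tuned and are not meant as fits to data. Water has $r=0.8$, but rock has $r$ close to 1, so matrices near the exceptions for $r=1$ have small asymmetries there. An estimate of event numbers would need a definite sterile sector.\\[2mm]

\noindent{\Large\bf Acknowledgement}\\

Several standard ideas have been borrowed. The elimination of the sterile states follows Feshbach \cite{FES}, and the counting of zeros follows P\'olya \cite{POL}. The matrix (\ref{six}) has the pattern of a periodic CMV matrix \cite{CMV}, and the example for $r=1$ uses the particle--hole symmetry of class C in \cite{AZ}.

\end{document}
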